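\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ic}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title{On the continuum limit of signalized traffic networks\\ with arbitrary spillback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuum signal model replaces the red and green phases of a traffic signal by an averaged priority rule. We determine when such a model is the limit of the on-and-off Lighthill--Whitham--Richards network model as the cycle length $\Delta$ tends to zero. No assumption is made on where spillback occurs or how long it lasts.

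For acyclic networks of merges with any number of approaches and uniformly concave fundamental diagrams, we give the limit explicitly and prove that the error in the cumulative vehicle counts is $O(\Delta(1+t))$ for all times $t$. This order is optimal. For networks of arbitrary topology with turning movements, we prove convergence when each junction has at most two approaches or a single exit. For every other junction shape, an example shows that no limit need exist. Further examples show that the concavity assumptions are needed, and that one junction with turning movements can destroy the first-order estimate.
\end{abstract}

\section{Introduction}

Traffic signals make network models expensive to simulate and to optimize. Each approach carries a binary control, and the time step has to resolve every phase. A continuum signal model avoids this by giving each approach a steady share of the downstream supply. Its accuracy depends mainly on what happens under spillback, when a queue reaches the junction upstream of it.

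\citet{HGPFY} studied this question for merges of two roads. Their continuum model gives approach $i$ the flow $\min\{D_i,\eta_i\min(C_i,S)\}$, where $D_i$ is its demand, $C_i$ its capacity, $\eta_i$ its green split, and $S$ the downstream supply. They proved convergence to this model in the absence of spillback. Their Theorem 5.3 extends this to spillback sustained over several cycles, for strictly concave fundamental diagrams, and their Theorem 5.4 bounds the resulting error at a single junction. They also showed that convergence fails for the triangular diagram. Finally, they found numerically that their model is not the limit when spillback comes and goes within a cycle.

\citet{HG} later reduced the error by building cycles, offsets and phasing into the model. The closest work on the limit itself is that of \citet{CFM}. They prove convergence, without a rate, at a single junction of three semi-infinite roads, and they list junctions with four or more branches as an open problem. Their method combines correctors with $L^1$ contraction, and we borrow both ideas. Related limits were obtained by \citet{GIM} for signals along one road and by \citet{Car} for a microscopic model.

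Our findings are as follows. Here $\Delta$ is the longest cycle in the network, and all offsets are arbitrary.
\begin{itemize}
\item[1.] On acyclic networks of merges with any number of approaches, the on-and-off solution is within $M\Delta(1+t)$ of the solution of an explicit continuum model, whatever the pattern of spillback (Theorem \ref{thm:main}). In this model, supply left unused by one phase passes to the next phase in the cycle. No approximation that ignores offsets has a smaller order of error (Theorem \ref{thm:sharp}).
\item[2(a).] On networks of any topology, convergence holds if each junction has at most two approaches or a single exit (Theorem \ref{thm:conv}). At a two-approach junction the limiting flows maximize a weighted product.
\item[2(b).] At a junction with at least three approaches and at least two exits, the limit can fail to exist (Theorem \ref{thm:32}). Thus 2(a) lists exactly the junction shapes for which a continuum limit always exists.
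\item[3.] Any sloped straight segment in the congested branch of the fundamental diagram can prevent convergence. The uncongested branch is irrelevant if all junctions have at most two approaches, but it matters at a merge of three (Theorems \ref{thm:conv}, \ref{thm:sharp} and \ref{thm:free}).
\item[4.] With turning movements, the worst-case error can be at least of order $\sqrt\Delta$ (Theorem \ref{thm:sqrt}).
\end{itemize}
Items 2 and 3 decide, for arbitrary spillback, the extensions to general junctions and to general uncongested branches that \citet{HGPFY} suggested without proof. We consider initially empty networks with one green per approach and cycle. \citet{CFM} allow more general initial data and signal plans on their three-road junction.

Traffic on each link obeys the model of \citet{LW} and \citet{Ri},
\[
\partial_t\rho+\partial_xf(\rho)=0,\qquad x\in[0,L],
\]
under the following standing assumption.

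\medskip\noindent{\bf (F)} The diagram $f:[0,\rho_{\rm jam}]\to[0,C]$ is concave and Lipschitz, is zero at both endpoints, and has maximum $C=f(\rho_c)>0$.
\medskip

Section \ref{sec:junction} defines the junction models and Section \ref{sec:HJ} the network model. Section \ref{sec:error} proves the error estimate. Section \ref{sec:general} treats general networks, and Section \ref{sec:examples} contains the lower bounds and counterexamples. Throughout, $M$ denotes constants that may depend on the network, the signal fractions and the bounds on the boundary data, but not on cycles, offsets or time.

\section{Signalized junctions with fixed cycle and split}\label{sec:junction}

\subsection{The on-and-off signal model}

A junction has $m$ approaches and $n$ exits, which we call its \emph{ports}. Port $j$ has a \emph{count} $X_j(t)$, the number of vehicles that have crossed it, and an \emph{input} $Y_j(t)$. At an approach, the input is the number of vehicles that could have reached the stop line. At an exit, it is the number that the road could have accepted. The \emph{buffer} $Z_j=Y_j-X_j$ must be nonnegative.

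Counts and inputs are nondecreasing and Lipschitz. For $t\le0$ the counts are zero and the inputs are constant, with value zero at the approaches. We write $\lambda_j=\dot X_j$ and $y_j=\dot Y_j$.

A fixed fraction $\alpha_{ij}$ of the traffic from approach $i$ turns into exit $j$. We also put $\alpha_{ii}=1$, and $\alpha_{ik}=0$ for the other approaches $k$. Then $X_j=\sum_i\alpha_{ij}X_i$ at every port. Approach $i$ \emph{uses} port $j$ if $\alpha_{ij}>0$.

The signal has cycle length $\eps\le\Delta$, which may differ between junctions. The approaches receive disjoint greens in the order $1,\dots,m$. Green $i$ lasts $\eta_i\eps>0$, and it ends a time $\gamma_i\eps$ after the end of green $i-1$, with indices taken modulo $m$. Thus $\sum_i\gamma_i=1$ and $\gamma_i\ge\eta_i$, with equality when there is no all-red time. The case $m=1$, $\eta_1=1$ is an unsignalized diverge. Approach $i$ has saturation flow $c_i>0$, and we put $\bar c_i=\eta_ic_i$.

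The on-and-off model requires that, for almost every $t$,
\begin{equation}\label{oao}
\begin{aligned}
&\lambda_i=0\ \text{ on red},\qquad 0\le\lambda_i\le c_i\ \text{ on green},\\
&\lambda_i=c_i\ \text{ on green, unless a port used by $i$ has an empty buffer.}
\end{aligned}
\end{equation}
Note that $\lambda_j=y_j$ almost everywhere on $\{Z_j=0\}$. The demand $D_i$ or supply $S_j$ of a port is its input rate when the buffer is empty, and the road capacity otherwise. So \eqref{oao} is the rule $\lambda_i=\min\{c_i,D_i,\min_jS_j/\alpha_{ij}\}$ on green, as in \citet{HGPFY}. On a green starting at $t_0$, its unique solution is given by the single-queue formula
\begin{equation}\label{green}
\begin{gathered}
X_i(t)-X_i(t_0)=\min\Big\{c_i(t-t_0),\ \min_{t_0\le s\le t}\big[R(s)+c_i(t-s)\big]\Big\},\\
R(s)=\min_{j:\,\alpha_{ij}>0}\frac{Y_j(s)-X_j(t_0)}{\alpha_{ij}}.
\end{gathered}
\end{equation}

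\subsection{The continuum model at a merge}

A \emph{merge} is a junction with one exit, labelled $0$, so that $\lambda_0=\sum_{i\ge1}\lambda_i$. Define
\[
h_i(\lambda)=\max_{0\le k<m}\ \sum_{l=i-k+1}^{i}(\gamma_l\lambda_0-\lambda_l).
\]
These numbers are characterized by $h_i=h_{i-1}+\gamma_i\lambda_0-\lambda_i$ and $\min_ih_i=0$. They measure the supply left over at the end of green $i$. The continuum model requires, almost everywhere and for each approach $i$, that $0\le\lambda_i\le\bar c_i$ and
\begin{equation}\label{merge}
\lambda_i=\bar c_i,\qquad\text{or}\qquad Z_i=0,\qquad\text{or}\qquad Z_0=0=h_i(\lambda).
\end{equation}

\begin{lemma}\label{lem:Phi}
Let $d\in\mathbb R^m_+$ and $S\in[0,\infty]$. Exactly one $\lambda$ with $0\le\lambda\le d$ and $\lambda_0\le S$ satisfies, for each $i$,
\begin{equation}\label{static}
\lambda_i=d_i,\qquad\text{or}\qquad\lambda_0=S\ \text{ and }\ h_i(\lambda)=0.
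\end{equation}
It has $\lambda_0=\min\{S,\sum_id_i\}$ and is given by
\begin{equation}\label{Phi}
\lambda_i=\Phi_i(d,S):=\min\Big\{d_i,\ \max_{1\le k\le m}\Big[S\sum_{l=i-k+1}^{i}\gamma_l-\sum_{l=i-k+1}^{i-1}d_l\Big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
If $\sum d_i\le S$, then \eqref{static} forces $\lambda=d$. This agrees with \eqref{Phi}, as the term $k=m$ shows.

Otherwise $\lambda_0=S$, and \eqref{static} gives the queueing recursion $h_i=(h_{i-1}+\gamma_iS-d_i)^+$. Its increments have negative sum, so iterating once around the cycle shows that its only cyclic solution is
\begin{equation}\label{lindley}
h_i=\max_{0\le k<m}\sum_{l=i-k+1}^{i}(\gamma_lS-d_l).
\end{equation}
Then $\lambda_i=h_{i-1}+\gamma_iS-h_i=\min\{d_i,h_{i-1}+\gamma_iS\}$, which is \eqref{Phi}. Conversely, this $\lambda$ sums to $S$ and so differs from $d$. Hence some $h_i$ vanishes, $h=h(\lambda)$, and \eqref{static} holds.
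\end{proof}

Therefore \eqref{merge} is the same as $\lambda=\Phi(d,S)$ almost everywhere, with
\begin{equation}\label{dS}
d_i=\begin{cases}\bar c_i&Z_i>0,\\ \min\{\bar c_i,y_i\}&Z_i=0,\end{cases}
\qquad
S=\begin{cases}\infty&Z_0>0,\\ y_0&Z_0=0.\end{cases}
\end{equation}

\begin{remark}
For $m=2$, formula \eqref{Phi} is the priority merge of \citet{Dag}. For $m\ge3$ it depends on the order of the phases. With three equal splits, an empty second approach and large demand on the other two, it gives $(S/3,\,0,\,2S/3)$. This explains the unequal throughputs observed under transient spillback in Section 6 of \citet{HGPFY}.
\end{remark}

\subsection{The continuum model with at most two approaches}

Let $m\le2$, with any number of exits. We say that port $j$ \emph{holds} approach $i$ if $i$ uses $j$, $Z_j=0$ and $\alpha_{ij}\lambda_i\ge\gamma_i\lambda_j$. The continuum model requires, almost everywhere and for each approach $i$, that $0\le\lambda_i\le\bar c_i$ and
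\begin{equation}\label{two}
\lambda_i=\bar c_i,\qquad\text{or}\qquad\text{some port holds } i.
\end{equation}
At a merge with $m\le2$, this agrees with \eqref{merge}. Condition \eqref{two} is the bottleneck-based fairness of \citet{Dolev}. The next lemma makes it explicit. Its existence half is the argument of \citet{GN}.

\begin{lemma}\label{lem:PF}
Let $m=2$, and let the ports with empty buffers have rates $y_j>0$. Among the $\lambda$ with $0\le\lambda_i\le\bar c_i$ and $\lambda_j\le y_j$ at these ports, the maximizer of $\lambda_1^{\gamma_1}\lambda_2^{\gamma_2}$ is the only one for which each approach has $\lambda_i=\bar c_i$ or is held by a port with $\lambda_j=y_j$.
\end{lemma}

\begin{proof}
At the maximizer, $\gamma_i/\lambda_i=\sum_j\pi_j\alpha_{ij}+\nu_i$ with nonnegative multipliers. Multiplying by $\lambda_i$ and summing gives $\sum_j\pi_jy_j\le1$. If $\lambda_i<\bar c_i$, then $\sum_j\pi_j\alpha_{ij}\lambda_i=\gamma_i\ge\sum_j\pi_j\gamma_iy_j$. So some port with $\pi_j>0$ holds $i$.

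For uniqueness, note that
\begin{equation}\label{hold}
\text{if $j$ holds approach 1, then}\quad\alpha_{1j}\lambda_1/\gamma_1\ge\alpha_{2j}\lambda_2/\gamma_2.
\end{equation}
Suppose that two solutions have $w_1=\tilde\lambda_1-\lambda_1>0$, and put $w_2=\lambda_2-\tilde\lambda_2$. The port holding approach 1 at $\lambda$ gives $\alpha_{1j}w_1\le\alpha_{2j}w_2$. Hence $w_2>0$ and $w_2\lambda_1/\gamma_1\ge w_1\lambda_2/\gamma_2$. Symmetrically, $w_1\tilde\lambda_2/\gamma_2\ge w_2\tilde\lambda_1/\gamma_1$. Adding the two gives $w_1w_2\le0$, a contradiction.
\end{proof}

\section{The Hamilton--Jacobi equation and the network model}\label{sec:HJ}

\subsection{The Lax--Hopf formula}

Let $U$ and $V$ be the counts at the upstream and downstream ends of an initially empty link. Put
\[
K_x^\pm(\tau)=\max_\rho\{\tau f(\rho)\mp x\rho\},\qquad (X\ic K)(t)=\inf_{s\in\mathbb R}\{X(s)+K(t-s)\}.
\]
By the Lax--Hopf formula \citep{ABP}, the Moskowitz function of the link is
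\begin{equation}\label{LH}
N(t,x)=\min\{(U\ic K_x^+)(t),\ (V\ic K^-_{L-x})(t)\}.
\end{equation}
Write $K^\pm=K^\pm_L$. The link gives its downstream junction the input $\cA=U\ic K^+$, and its upstream junction the input $\cB=V\ic K^-$. Both kernels are convex, with slopes in $[0,C]$. They are constant on $(-\infty,\tau_0]$, where $\tau_0>0$ is the least time a wave needs to cross any link.

A \emph{network} is a finite set of junctions and links, each link joining an exit to an approach. We require $\alpha_{ij}c_i\le C$ whenever port $j$ is attached to a link of capacity $C$. The remaining ports are \emph{boundary ports}. Their inputs are prescribed, and they represent the roads entering and leaving the network. We write $Y_j[X]$ for the input of port $j$ determined by the counts $X$.

A solution is a family of counts that obeys the junction rules with these inputs. We take this link-based formulation \citep{Newell,BN,Jin} as the definition. Since $Y[X](t)$ depends only on the counts up to time $t-\tau_0$, formula \eqref{green} gives a unique on-and-off solution $X^\Delta$, with Moskowitz functions $N^\Delta$. Continuum solutions are denoted by $X^0$ and $N^0$.

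\subsection{Properties of the link inputs}

Call a Lipschitz function \emph{right-regular} if its derivative has an essential right limit at every time.

\begin{lemma}\label{lem:link}
Let $K=K^\pm$, let $X$ be a count, and put $Y=X\ic K$. Let $s(t)$ be the largest minimizer with $s(t)\le t-\tau_0$.
\begin{enumerate}
\item[(i)] The function $s$ is nondecreasing and right-continuous.
\item[(ii)] Let $\tilde X$ be another count, and let $s_\theta$ be the minimizer for $\theta X+(1-\theta)\tilde X$. Then
\begin{equation}\label{danskin}
Y(t)-\tilde Y(t)=\int_0^1(X-\tilde X)(s_\theta(t))\,d\theta.
\end{equation}
In particular, $X\mapsto Y$ does not increase the supremum or the total variation of differences.
\item[(iii)] Suppose the graph of $f$ has no segment of positive slope (for $K^+$) or of negative slope (for $K^-$). Then $K$ is $C^1$ and $Y$ is right-regular. Moreover, locally uniform convergence of counts implies convergence of the rates $\dot Y$ almost everywhere.
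\item[(iv)] If $f+b\rho^2/2$ is concave for some $b>0$, then $K''\le\kappa$ for some $\kappa$, and $\Var(\dot Y;[0,T])\le C+2\kappa T$.
\item[(v)] For any $f$, if $X$ is right-regular then so is $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t<t'$ and $s'<s$, convexity gives $K(t-s')+K(t'-s)\le K(t-s)+K(t'-s')$. So if $s$ is a minimizer at $t$ and $s'$ is one at $t'$, then $s$ is also one at $t'$. This gives monotonicity. Limits of minimizers are minimizers, which gives right continuity.

(ii) The value at $t$ is concave in $\theta$, with supergradient $(X-\tilde X)(s_\theta(t))$. The claim about variation follows from (i).

(iii) Two maximizers in the definition of $K(\tau)$ with different flows would span a segment of slope $\pm L/\tau$. So $K$ is $C^1$. Wherever $Y$ is differentiable, $\dot Y(t)=K'(t-s)$ for every minimizer $s$. Both remaining claims follow.

(iv) For $\tau\ge\tau_0$, the function $\tau f\mp L\rho$ is strongly concave with modulus $b\tau_0$. Its maximizer $\rho(\tau)$ is therefore Lipschitz in $\tau$, and so is $K'(\tau)=f(\rho(\tau))$. Then $\ddot Y\le\kappa$, while $0\le\dot Y\le C$.

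(v) Let $t\downarrow t_0$ through points where $Y$ is differentiable. Put $s_0=s(t_0)$, $a=\dot X(s_0+)$ and $a'=K'((t_0-s_0)+)$. Keeping $s$ fixed gives $\dot Y\le a'+o(1)$, and keeping $t-s$ fixed gives $\dot Y\le a+o(1)$. The same comparisons backward in time give $\dot Y\ge a'$ if $s(t)=s_0$, and $\dot Y\ge a-o(1)$ if $s(t)>s_0$. Hence $\dot Y\to\min\{a,a'\}$.
\end{proof}

We also need a relation between the two ends of a link. Taking $\rho=\rho_c$ shows that $K^+(\tau)\ge C\tau-L\rho_c$, and that
\[
g(\tau):=K^-(\tau)-C\tau-L\rho_c\ge0.
\]
The function $g$ is nonincreasing, and it is positive wherever $K^-$ has slope less than $C$. Since $U$ is $C$-Lipschitz, for $s\le t'$ and all $t,r$ we have
\begin{multline}\label{gap}
\big[U(s)+K^+(t-s)-V(t)\big]+\big[V(r)+K^-(t'-r)-U(t')\big]\\
\ge g(t'-r)+\big[C(t-r)-V(t)+V(r)\big].
\end{multline}
The last bracket is nonnegative when $r\le t$. Taking $t'=t$, with $s$ and $r$ minimizers, gives
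\begin{equation}\label{gap2}
(\cA-V)(t)+(\cB-U)(t)\ge C(t-r)-V(t)+V(r)\quad\text{for some }r\le t-\tau_0.
\end{equation}

\section{Error estimation in the presence of arbitrary spillback}\label{sec:error}

\begin{theorem}\label{thm:main}{\bf (Error estimate with arbitrary spillback)}
Consider a network of merges without directed cycles. Assume that:
\begin{itemize}
\item on each link, $f+b\rho^2/2$ is concave for some $b>0$;
\item each link ends at an approach with $\bar c_i<C$, which is automatic if its signal has a red phase;
\item the boundary rates satisfy $\Var(y_j;[0,t])\le M_0(1+t)$ for some $M_0$.
\end{itemize}
Then the continuum model \eqref{merge} has a unique solution. There are $M$ and $\Delta_0>0$ such that, for all cycle lengths at most $\Delta\le\Delta_0$ and all offsets,
\[
|X_j^\Delta(t)-X_j^0(t)|+|N^\Delta(t,x)-N^0(t,x)|\le M\Delta(1+t)
\]
at every port, on every link, and for all $t\ge0$.
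\end{theorem}

The proof has three ingredients. The continuum flows have bounded variation. This lets us modify $X^0$ into an exact on-and-off solution for slightly perturbed inputs. Finally, the on-and-off network is stable under such perturbations, with a constant that does not grow in time.

\subsection{Regularity of the continuum solution}

For two solutions we write $\delta X=X-\tilde X$, and likewise for other quantities.

\begin{lemma}\label{lem:BV}
For any inputs, \eqref{merge} has a unique solution. Two solutions satisfy
\begin{equation}\label{contr}
\frac{d}{dt}\sum_j|\delta Z_j|\le M\sum_j|\delta y_j|.
\end{equation}
Moreover, $\Var(\lambda;[0,T])\le M(1+\Var(y;[0,T]))$.
\end{lemma}

\begin{proof}
{\bf Part 1.} By \eqref{Phi}, the map $\Phi$ is Lipschitz. Each $\Phi_i$ is nondecreasing in $d_i$ and $S$, and nonincreasing in the other $d_k$. The total $\sum_i\Phi_i$ is nondecreasing in all variables. So for any set $P$ of approaches, $\sum_{i\in P}\Phi_i$ is nondecreasing in $S$ and in the $d_i$ with $i\in P$, and nonincreasing in the remaining $d_k$.

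Let $\sigma_j=\pm1$ be the sign of $\delta Z_j$, chosen arbitrarily at zero. The left side of \eqref{contr} is $\sum_j\sigma_j(\delta y_j-\delta\lambda_j)$. At a cost of $M\sum_j|\delta y_j|$, we may use the same rates $y$ in \eqref{dS} for both solutions. By symmetry assume $\sigma_0=1$, and let $P=\{i\ge1:\sigma_i=1\}$. Then $S\ge\tilde S$, with $d_i\ge\tilde d_i$ on $P$ and $d_i\le\tilde d_i$ off $P$. Hence $\sum_j\sigma_j\delta\lambda_j=2\sum_{i\in P}\delta\lambda_i\ge0$. This proves \eqref{contr} and uniqueness.

\medskip\noindent{\bf Part 2.} Let $M'$ be an $\ell^1$ Lipschitz constant of $\sum_ih_i$, and define
\[
\Psi(\lambda)=(M'+1)\lambda_0-\sum_ih_i(\lambda).
\]
We claim that if $(d,S)$ is lowered, so that $\lambda=\Phi(d,S)$ changes to $\lambda'$, then
\begin{equation}\label{potential}
|\lambda'-\lambda|_1\le2\big(\Psi(\lambda)-\Psi(\lambda')\big).
\end{equation}
Lower one variable at a time. While $S$ is lowered, or $d_i$ is lowered with $\sum d_k\le S$, no flow increases. Then $|\lambda'-\lambda|_1=\lambda_0-\lambda_0'$, and \eqref{potential} holds. While $d_i$ is lowered with $\sum d_k\ge S$, the total $\lambda_0=S$ is constant and every $h_k$ is nondecreasing by \eqref{lindley}. Then \eqref{potential} follows from $\lambda_k=h_{k-1}-h_k+\gamma_kS$.

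\medskip\noindent{\bf Part 3.} Let $y$ be a step function, and start from any buffers with the flow $\Phi(d,S)$. If an empty buffer starts to grow, then $\lambda_j<y_j$ at that port. By \eqref{static}, the resulting change in \eqref{dS} leaves $\lambda$ unchanged.

So $\lambda$ changes only in two ways. A jump of $y$ changes $\lambda$ and $\Psi$ by at most $M$ times its size. The emptying of a buffer lowers $(d,S)$, so \eqref{potential} applies. Between jumps of $y$, the flow has finitely many possible values and $\Psi$ strictly decreases at each change. The construction therefore continues for all time. As $\Psi$ is bounded, the variation estimate follows.

For general $y$, approximate in $L^1$ by step functions, without increasing the variation. By \eqref{contr} the solutions converge, and the variation bound passes to the limit. Let $t_0$ be a Lebesgue point of $y$ at which the limit $Z$ is differentiable. By \eqref{contr}, $Z(t_0+h)$ differs by $o(h)$ from the solution started at $Z(t_0)$ with constant rates $y(t_0)$. So $\lambda(t_0)=\Phi(d,S)$.
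\end{proof}

Now assume the hypotheses of Theorem \ref{thm:main}. Solving in time steps of length $\tau_0$ gives a unique continuum solution $X^0$. By Lemmas \ref{lem:link}(iv) and \ref{lem:BV}, its flows and input rates satisfy
\begin{equation}\label{BV}
\Var\big((\lambda,y);[0,T]\big)\le M(1+T).
\end{equation}

\subsection{An approximate on-and-off solution}

A \emph{perturbed solution} is a family of counts $X$ that obeys \eqref{oao}, with nonnegative buffers, for the inputs $Y_j[X]+p_j$. Each $p_j$ is piecewise Lipschitz, right-continuous, and zero for $t<0$. These inputs need not be monotone.

We use the following theorem of \citet{BG}. If $E_1,E_2,\dots$ are subsets of the unit ball of a norm on $\mathbb R^m$, each containing $0$ in its convex hull, then one can choose $e_n\in E_n$ so that all partial sums have norm at most $2m$.

\begin{lemma}\label{lem:corrector}
There is a perturbed solution $\hat X$ such that, for all $T$,
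\[
|\hat X-X^0|\le M\Delta,\qquad|p|\le M\Delta,\qquad\Var(p;(-\infty,T])\le M\Delta(1+T).
\]
\end{lemma}

\begin{proof}
Fix a junction with cycle $\eps$. In this proof $Y,Z,\lambda,y$ refer to $X^0$. Let $I_n=[t_n,t_{n+1})$ be the cycles, each beginning at the end of green $m$, with $t_0\le0<t_1$. Let $\omega_n$ be the variation of $(\lambda,y)$ over $I_n$ and its two neighbours. By \eqref{BV}, $\sum_{t_n\le T}\omega_n\le M(1+T)$.

\medskip\noindent{\bf Part 1. Construction.} For $n\ge1$, choose a continuity point $t_n^*\in I_n$ of $(\lambda,y)$ at which \eqref{merge} holds, and put $\lambda^n=\lambda(t_n^*)$. The mean of $\lambda$ over $I_n$ lies in the convex hull of the available values. By the theorem just quoted, we can arrange that
\begin{equation}\label{drift}
\Big|\sum_{k=1}^n\Big(\eps\lambda^k-\int_{I_k}\lambda\,dt\Big)\Big|\le M\eps\qquad\text{for all }n.
\end{equation}

Define an affine function $\mu_j\ge0$ on $I_n$ as follows. If $Z_j$ vanishes somewhere on $\overline{I_n}$, put $\mu_j=0$. Otherwise, let $\mu_j$ have slope $\dot Z_j(t_n^*)$ and the same minimum over $\overline{I_n}$ as $Z_j$. At a zero of $Z_j$, its one-sided derivatives enclose $0$. So in both cases
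\begin{equation}\label{mu}
|\dot\mu_j-\dot Z_j|\le M\omega_n,\qquad|\mu_j-Z_j|\le M\eps\min\{1,\omega_n\}\qquad\text{on }I_n.
\end{equation}

For $t<t_1$, put $\hat X=0$, $\hat Y_0=Y_0$, and $\hat Y_i=0$ at the approaches. On $I_n$ with $n\ge1$, solve \eqref{oao} with the inputs
\[
\hat Y_j(t)=\hat X_j(t_n)+\lambda_j^n(t-t_n)+\mu_j(t)+\eps\chi_j(\lambda^n),
\]
where $\chi_0(\lambda)=h_m(\lambda)$ and $\chi_i(\lambda)=\lambda_i\sum_{l>i}\gamma_l$. These inputs are affine, with slope $\lambda_j^n$ or $y_j(t_n^*)$, and the buffers at $t_n$ are nonnegative. By \eqref{green}, $\hat X_i$ is concave on its green.

We claim that green $i$ serves exactly $\eps\lambda_i^n$ vehicles. If this holds for the earlier greens of the cycle, then \eqref{green} and the recursion for $h$ show that green $i$ serves
\[
\min\big\{\eps\bar c_i,\ \ \eps\lambda_i^n+\mu_i,\ \ \eps\lambda_i^n+\eps h_i(\lambda^n)+\mu_0\big\},
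\]
with $\mu$ evaluated at the end of the green. By \eqref{merge} at $t_n^*$, this equals $\eps\lambda_i^n$.

Now \eqref{drift} gives $|\hat X-X^0|\le M\eps$. On $I_n$ we have
\[
\hat Y_j-Y_j=\big[\hat X_j(t_n)+\lambda_j^n(t-t_n)-X_j^0\big]+[\mu_j-Z_j]+\eps\chi_j(\lambda^n).
\]
The first bracket is continuous across cycles and has derivative at most $M\omega_n$. The second is controlled by \eqref{mu}, and $\chi$ is Lipschitz. Hence
\begin{equation}\label{hatY}
|\hat Y-Y|\le M\eps,\qquad\Var(\hat Y-Y;(-\infty,T])\le M\eps(1+T).
\end{equation}

\medskip\noindent{\bf Part 2. Transmission along a link.} The perturbation is $p=\hat Y-Y[\hat X]$. In view of \eqref{hatY} and Lemma \ref{lem:link}(ii), it remains to prove that
\begin{equation}\label{transmit}
\Var(\hat X_j\ic K-X_j^0\ic K;[0,T])\le M\eps(1+T)
\end{equation}
whenever port $j$ of our junction is attached to a link.

Let $X^l$ be the piecewise linear interpolant of $\hat X_j$ at the starts of green $l$, and put $\underline X=\min_{1\le l\le m}X^l$. On $I_n$, the slope of each $X^l$ is within $M\omega_n$ of $\lambda_j$, except in the first two cycles. So $\Var(\underline X-X_j^0;[0,T])\le M\eps(1+T)$. By Lemma \ref{lem:link}(ii), the same bound holds for $\underline X\ic K-X^0_j\ic K$.

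Let $W(t)$ be the minimum of $\hat X_j(s)+K(t-s)$ over all starts $s$ of greens. The function $\hat X_j$ is concave between consecutive starts, each $X^l$ is affine between its nodes, and $K''\le\kappa$. Therefore both $\hat X_j\ic K$ and $\underline X\ic K=\min_lX^l\ic K$ lie between $W-\kappa\eps^2/8$ and $W$. Their difference $D$ satisfies $|D|\le\kappa\eps^2/8$, and Lemma \ref{lem:link}(iv) gives
\[
\int_0^T|\dot D|\,dt\le\int_0^T\frac{|D(t+\eps)-D(t)|}{\eps}\,dt+\eps\Var(\dot D;[0,T+\eps])\le M\eps(1+T).
\]
This proves \eqref{transmit}.
\end{proof}

\subsection{Stability of the on-and-off network}

\begin{lemma}\label{lem:node}
Let $X$ and $\tilde X$ obey \eqref{oao} at a merge, with the same signal timing and with right-continuous, piecewise Lipschitz inputs. For each port, let $O_j\subset[0,T]$ be a finite union of disjoint closed intervals, called blocks, outside which $Z_j$ and $\tilde Z_j$ are both positive. Put
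\[
\Gamma_j=\sum_{\text{blocks }[a,b]}\Big(|\delta Z_j(b)|-|\delta Z_j(a)|-\Var(\delta Y_j;[a,b])\Big)+\Var(\delta X_j;[0,T]\setminus O_j).
\]
Then $\sum_j\Gamma_j\le0$.
\end{lemma}

\begin{proof}
Jumps of the inputs contribute nonpositive amounts. Apart from them, $\Gamma_j$ is the integral of $\frac{d}{dt}|\delta Z_j|-|\delta y_j|$ on $O_j$ and of $|\delta\lambda_j|$ off $O_j$. This integrand is always at most $|\delta\lambda_j|$.

So it suffices to consider a time in green $i$ with $\delta\lambda_i=\delta\lambda_0=:q\ne0$, say $q>0$. Then $\tilde\lambda_i<c_i$, so $\tilde Z_j=0$ for some $j\in\{i,0\}$, and $t\in O_j$. If $Z_j>0$, the integrand at $j$ is $\delta y_j-q-|\delta y_j|\le-q$. If $Z_j=0$, then almost everywhere $\delta y_j=q$ and the integrand is $-q$. The other of the two ports contributes at most $q$, and all remaining ports contribute at most $0$.
\end{proof}

\begin{lemma}\label{lem:stab}
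There is $\sigma>0$ with the following property for small $\Delta$. Let $X$ and $\tilde X$ be perturbed solutions with the same signal timing, such that $|p_j|$, $|\tilde p_j|$ and $|\delta X_j|$ are at most $\sigma$ on $[0,T]$. Then $|\delta X(T)|\le M\mathcal P$, where
\[
\mathcal P=\sum_j\Big(\Var(\delta p_j;(-\infty,T])+\int_{[0,T]\cap\{Z_j\tilde Z_j>0\}}|\delta p_j|\,dt\Big).
\]
\end{lemma}

\begin{proof}
{\bf Part 1. The two ends of a link take turns.} Fix a link. For each of its ends $j$, put
\[
F_j=\{t\in[0,T]:Y_j[X](t)-X_j(t)\le3\sigma\}.
\]
This set is closed, and outside it both buffers are positive. Let $t$ belong to the downstream set and $t'$ to the upstream set. Let $s=s_\theta(t)$ and $r=s_{\theta'}(t')$ be corresponding minimizers from Lemma \ref{lem:link}(ii). Both brackets on the left of \eqref{gap}, evaluated for $X$, are then at most $5\sigma$.

Choose $\tau_1<\tau_2$ with $\bar c<(K^-)'(\tau_1)$ and $(K^-)'(\tau_2)<C$, where $\bar c$ belongs to the downstream end. Any convex combination of $V$ and $\tilde V$ increases by at most $\bar c\,h+C\Delta$ in time $h$. If $t'-r>\tau_2$, then for small $\Delta$, replacing $r$ by $t'-\tau_1$ would lower the minimum. Hence $g(t'-r)\ge g(\tau_2)>0$. Choose $\sigma$ with $10\sigma<g(\tau_2)$ on every link. Then \eqref{gap} shows that
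\begin{equation}\label{disjoint}
[s,t]\cap[r,t']=\emptyset.
\end{equation}

In particular, the two sets $F_j$ are at distance at least $\tau_0$. Group their points into maximal runs from the same set, and let $[a_1,b_1]<\dots<[a_l,b_l]$ be the convex hulls of the runs. These blocks belong alternately to the two ends. The first belongs to the downstream end and has $a_1=0$. Let $O_j$ be the union of the blocks of end $j$. At boundary ports take $O_j=[0,T]$.

\medskip\noindent{\bf Part 2. Removing the perturbations.} Define $\Gamma_j^\circ$ like $\Gamma_j$, but with $Y_j[X]$ and $Y_j[X]-X_j$ in place of $Y_j$ and $Z_j$. The difference between the two is bounded by $\Var(\delta p_j)$ plus the sum of $|\delta p_j|$ over the endpoints of the blocks.

Consecutive blocks of one port are separated by an interval of length at least $\tau_0$ on which $Z_j\tilde Z_j>0$. At each endpoint of such an interval, $|\delta p_j|$ is at most its mean plus its variation over the interval. At the first and last endpoints it is at most $\Var(\delta p_j)$. So Lemma \ref{lem:node} gives
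\begin{equation}\label{sumGamma}
\sum_j\Gamma_j^\circ\le M\mathcal P.
\end{equation}
At a boundary port, $\Gamma_j^\circ=|\delta X_j(T)|$.

\medskip\noindent{\bf Part 3. The balance on a link.} We show that the two ends of a link contribute at least $|\delta U(T)-\delta V(T)|$ to \eqref{sumGamma}.

Let $\phi_k$ be the difference $Y[X]-Y[\tilde X]$ at the end that owns block $k$. Let $\xi_k$ be the difference of the counts at the opposite end. Thus $\xi_{k-1}=\xi_{k+1}$ is the difference of the counts at the owning end. Put $b_0=-\infty$ and $a_{l+1}=T$.

By \eqref{disjoint}, the minimizers for block $k$ satisfy $b_{k-1}<s_\theta(a_k)\le s_\theta(b_k)<a_{k+1}$. Split the variation of $\xi_k$ at these two points, integrate in $\theta$, and use \eqref{danskin}. This gives
\[
\Var(\xi_k;[b_{k-1},a_{k+1}])\ge|\xi_k(b_{k-1})-\phi_k(a_k)|+\Var(\phi_k;[a_k,b_k])+|\phi_k(b_k)-\xi_k(a_{k+1})|.
\]
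The contribution of the link is therefore at least
\begin{align*}
\sum_{k=1}^l\Big(&|\phi_k(b_k)-\xi_{k+1}(b_k)|-|\phi_k(a_k)-\xi_{k-1}(a_k)|\\
&+|\xi_k(b_{k-1})-\phi_k(a_k)|+|\phi_k(b_k)-\xi_k(a_{k+1})|\Big)+\Var(\xi_{l+1};[b_l,T]).
\end{align*}
The negative term vanishes for $k=1$. For $k\ge2$ it is absorbed by three of the positive terms, since
\begin{align*}
|\phi_k(a_k)-\xi_{k-1}(a_k)|\le{}&|\phi_k(a_k)-\xi_k(b_{k-1})|+|\xi_k(b_{k-1})-\phi_{k-1}(b_{k-1})|\\
&+|\phi_{k-1}(b_{k-1})-\xi_{k-1}(a_k)|.
\end{align*}
No positive term is used twice. What remains is at least
\[
|\phi_l(b_l)-\xi_{l+1}(b_l)|+|\phi_l(b_l)-\xi_l(T)|+\Var(\xi_{l+1};[b_l,T])\ge|\xi_l(T)-\xi_{l+1}(T)|,
\]
as claimed.

Thus \eqref{sumGamma} bounds $|\delta X_j(T)|$ at every boundary port and $|\delta U(T)-\delta V(T)|$ on every link. At a merge, the exit count is the sum of the approach counts. Since there are no directed cycles, induction from upstream to downstream bounds all of $\delta X(T)$.
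\end{proof}

\subsection{Proof of the error estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\hat X$ and $p$ from Lemma \ref{lem:corrector}. To keep within the smallness assumption of Lemma \ref{lem:stab} for all times, we remove $p$ in stages.

Choose $0=T_0<T_1<\cdots$ with $T_{k+1}-T_k\le1$ and $\Var(p;(T_k,T_{k+1}))\le\Delta$, each step as long as possible. At most $M(1+t)$ of these times lie in $[0,t]$. Let $X^{(k)}$ equal $\hat X$ up to time $T_k$. Afterwards let it obey \eqref{oao} with the inputs
\[
\max\{Y_j[X^{(k)}](t),\ \hat X_j(T_k)\}.
\]
Then $X^{(0)}=X^\Delta$, and each $X^{(k)}$ is a perturbed solution. Its perturbation equals $p$ before $T_k$. After $T_k$, the perturbation is nonnegative, nonincreasing and at most $M\Delta$, and it is positive only while the corresponding buffer is empty.

Consequently, the pair $X^{(k)},X^{(k+1)}$ has $\mathcal P\le M\Delta$ for every $T$, because the integrand in $\mathcal P$ vanishes outside $[T_k,T_{k+1}]$. By Lemma \ref{lem:stab}, the two differ by at most $M\Delta$ for as long as they differ by at most $\sigma$. If $M\Delta<\sigma$, continuity shows that this holds for all time.

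Summing over the $k$ with $T_k\le t$ gives $|X^\Delta(t)-\hat X(t)|\le M\Delta(1+t)$. Lemma \ref{lem:corrector} then gives the estimate for the counts, and \eqref{LH} gives it for $N$.
\end{proof}

\section{Convergence results on general networks}\label{sec:general}

We now allow turning movements and directed cycles. The continuum model uses \eqref{merge} at merges and \eqref{two} at junctions with at most two approaches.

\begin{theorem}\label{thm:conv}{\bf (Convergence with turning movements)}
Consider any network with right-regular boundary inputs. Assume one of the following:
\begin{enumerate}
\item[(a)] every junction has $m\le2$ or $n=1$, and no fundamental diagram contains a segment of nonzero slope;
\item[(b)] every junction has $m\le2$, and no fundamental diagram contains a segment of negative slope.
\end{enumerate}
Then the continuum model has a unique solution. As $\Delta\to0$, with arbitrary offsets, $X^\Delta\to X^0$ and $N^\Delta\to N^0$ uniformly on bounded time intervals.
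\end{theorem}

The contraction \eqref{contr} is not available here, and uniqueness needs a different argument.

\begin{lemma}\label{lem:unique}
For $m\le2$ and right-regular inputs, \eqref{two} has at most one solution, and that solution is right-regular.
\end{lemma}

\begin{proof}
Translate an arbitrary time to $0$, and let $X$ and $\tilde X$ be solutions that agree at that time. It suffices to show that their flows have right limits at $0$, and that they agree on some interval $[0,\tau]$. We discard the ports whose buffers are positive at $0$, and we write $y_j^*=y_j(0+)$. Statements about flows hold at almost every sufficiently small $t>0$.

We use one observation repeatedly.

\smallskip\noindent{\bf (E)} If the buffers in a set $J$ all decrease whenever they are all positive, then $\min_{j\in J}Z_j=0$ at all small times.

\medskip\noindent{\bf Part 1. One approach.} Here \eqref{two} is \eqref{oao} with a permanent green and saturation flow $\bar c_1$. So \eqref{green} gives uniqueness. Put $\lambda^*=\min\{\bar c_1,\min_jy_j^*/\alpha_{1j}\}$. Then $\lambda_1\ge\lambda^*-o(1)$. If $\lambda^*<\bar c_1$, then (E) applies to the ports attaining the minimum. In either case $\lambda_1\to\lambda^*$.

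\medskip\noindent{\bf Part 2. Comparing two solutions.} From now on $m=2$. Put $w_1=\tilde X_1-X_1$ and $w_2=X_2-\tilde X_2$. Suppose $w_1>0$ and $\lambda_1<\bar c_1$. Then some port $j$ holds approach 1 in $X$, and $\tilde Z_j\ge0=Z_j$ gives
\begin{equation}\label{w}
\alpha_{1j}w_1\le\alpha_{2j}w_2.
\end{equation}
By \eqref{hold}, it follows that $w_2>0$ and $w_2\lambda_1/\gamma_1\ge w_1\lambda_2/\gamma_2$. The symmetric statements hold if $w_2>0$ and $\tilde\lambda_2<\bar c_2$. When both sets of conditions hold, addition gives
\begin{equation}\label{ww}
w_2\dot w_1/\gamma_1+w_1\dot w_2/\gamma_2\le0.
\end{equation}
In particular, $w_1$ and $w_2$ are never both positive and both strictly increasing.

\medskip\noindent{\bf Part 3. Vanishing rates.} Call an approach \emph{stalled} if it uses a port with $y_j^*=0$. While all such ports have positive buffers, \eqref{two} keeps its flow bounded away from zero. By (E), one of these buffers is always empty, and so its flow is $o(1)$.

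Suppose both approaches are stalled. Then no flow reaches $\bar c_i$. By \eqref{ww}, the product $w_1^{\gamma_2}w_2^{\gamma_1}$ is nonincreasing while both factors are positive, so they are never both positive. By \eqref{w} and its counterpart, neither is positive. Exchanging $X$ and $\tilde X$ gives $X=\tilde X$.

Suppose only approach 1 is stalled. Then approach 2 does not use the ports with $y_j^*=0$, so $X_1$ is the minimum of $Y_j/\alpha_{1j}$ over them. Part 1 now applies to $X_2$, with the inputs $Y_j-\alpha_{1j}X_1$. The remaining case is symmetric.

\medskip\noindent{\bf Part 4. Positive rates: the limit of the flows.} Now let all $y_j^*$ be positive, and let $\lambda^*$ be the maximizer of Lemma \ref{lem:PF}. Rescale $X_1$ and $X_2$, together with the $\alpha_{ij}$ and $\bar c_i$, so that $\lambda_i^*=\gamma_i$. Write $\alpha_j=(\alpha_{1j},\alpha_{2j})$.

Every port has $y_j^*\ge\gamma_1\alpha_{1j}+\gamma_2\alpha_{2j}$. Call it \emph{tight} if equality holds. Let $J$ be the set of tight ports with $\alpha_{1j}\ge\alpha_{2j}$. By Lemma \ref{lem:PF}, $J$ is nonempty if $\gamma_1<\bar c_1$. For any fixed $\theta>0$,
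\begin{equation}\label{flat}
\lambda_2\le\gamma_2-\theta\quad\Longrightarrow\quad\text{approach 2 is held by a port $k$ with }\alpha_{1k}<\alpha_{2k}.
\end{equation}
Indeed, the holding port has $\gamma_2y_k\le\alpha_{2k}(\gamma_2-\theta)$, so $y_k^*<\alpha_{2k}$.

Put $E_i(t)=X_i(t)-X_i(0)-\gamma_it$. Then
\[
Z_j=t(y_j^*-\alpha_j\cdot\lambda^*)-\alpha_j\cdot E+o(t).
\]
Using a port in $J$, or the bound $\lambda_1\le\bar c_1=\gamma_1$, we get $E_1\le\max\{-E_2,0\}+o(t)$. If $E_2<-\theta t$ and $\lambda_2\le\gamma_2-\theta$, the port $k$ from \eqref{flat} would have
\[
0=Z_k\ge(\alpha_{2k}-\alpha_{1k})\theta t+o(t),
\]
which is impossible. Hence $E_2\ge-\theta t$ for small $t$. By symmetry, $E=o(t)$. So only tight ports can have empty buffers at small $t>0$.

Put $\ell=\lambda-\lambda^*$, and suppose $\gamma_1<\bar c_1$. We claim that for each fixed $\theta>0$,
\begin{equation}\label{push}
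\ell_1\ge\theta\quad\Longrightarrow\quad\dot Z_j<0\ \text{ for all }j\in J.
\end{equation}
For $j\in J$ we have $\dot Z_j\le-\alpha_{1j}(\ell_1-\max\{-\ell_2,0\})+o(1)$. This proves the claim if $\ell_2\ge-\theta/2$. Otherwise \eqref{flat} gives a tight port with $\alpha_k\cdot\ell=o(1)$. Then $-\ell_2=(\alpha_{1k}/\alpha_{2k})\ell_1+o(1)$ with $\alpha_{1k}/\alpha_{2k}<1$, and the claim follows again.

When all buffers in $J$ are positive, approach 1 either has flow $\bar c_1$ or is held by a tight port with $\alpha_{1k}<\alpha_{2k}$. In both cases $\ell_1$ exceeds a fixed positive number. By \eqref{push} and (E), some buffer in $J$ is always empty. Its derivative vanishes almost everywhere on its zero set, so \eqref{push} gives $\ell_1\le o(1)$. This bound is trivial if $\gamma_1=\bar c_1$, and by symmetry $\ell_2\le o(1)$.

Finally, $\ell_2\le-\theta$ would give a tight port with $\alpha_k\cdot\ell=o(1)$ and $\alpha_{2k}>0$, contradicting $\ell_1\le o(1)$. The same holds for $\ell_1$. Thus $\lambda\to\lambda^*$, and likewise $\tilde\lambda\to\lambda^*$.

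\medskip\noindent{\bf Part 5. Positive rates: uniqueness.} There are finitely many ports. So by \eqref{hold} and Part 4, a port holding approach 1 at a small time has $\alpha_{1j}\ge\alpha_{2j}$. By \eqref{w}, a positive $w_1$ can increase only when $w_1\le w_2$. Symmetrically, a positive $w_2$ can increase only when $w_2\le w_1$. Almost everywhere on $\{w_1=w_2>0\}$ their derivatives agree, and they are not both positive. Hence $\max\{w_1,w_2,0\}$ is nonincreasing, and therefore zero. Exchanging the two solutions completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The counts are uniformly Lipschitz. Let $X$ be a locally uniform limit along some sequence $\Delta\to0$. By Lemma \ref{lem:link}, the inputs converge locally uniformly to $Y=Y[X]$. The input rates converge in $L^1_{\rm loc}$ at all exits, and in case (a) at all ports. Clearly $Z\ge0$ and $0\le\lambda_i\le\bar c_i$.

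\medskip\noindent{\bf Part 1. Junctions with $m\le2$.} Let $t_0$ be a Lebesgue point of $y$ at which $X$ is differentiable, and fix an approach $i$. If $Z_i(t_0)=0$, its own port holds it. Otherwise, let $J$ be the set of exits used by $i$ with $Z_j(t_0)=0$. On $[t_0,t_0+h]$, for small $h$ and $\Delta$, only the buffers in $J$ can restrict approach $i$.

Consider a green of $i$ in this interval, ending at time $e$, and put $e'=e-\gamma_i\eps$. If no buffer used by $i$ empties, the green serves $\eps\bar c_i$ vehicles. Otherwise, let $s$ be the last time at which one is empty, say at port $j\in J$. No vehicle crosses between $e'$ and the start of the green, and $Z_j^\Delta(e')\ge0$. So the green serves at least
\[
\frac{Y_j^\Delta(s)-Y_j^\Delta(e')}{\alpha_{ij}}+c_i(e-s)
\ge\eps\min\Big\{\bar c_i,\frac{\gamma_iy_j(t_0)}{\alpha_{ij}}\Big\}-\frac1{\alpha_{ij}}\int_{e'}^{e}|y_j^\Delta-y_j(t_0)|\,dt.
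\]
Here we replaced $y_j^\Delta$ by $y_j(t_0)$ and minimized the resulting affine function of $s$ over the green. Sum over the cycles, let $\Delta\to0$, divide by $h$, and let $h\to0$. This gives
\[
\lambda_i(t_0)\ge\min\Big\{\bar c_i,\ \min_{j\in J}\gamma_iy_j(t_0)/\alpha_{ij}\Big\}.
\]
Since $y_j(t_0)=\lambda_j(t_0)$ for $j\in J$, this is \eqref{two}.

\medskip\noindent{\bf Part 2. Merges in case (a).} Approximate $y$ in $L^1(0,T)$ by step rates $y'$, keeping the initial inputs. Theorem \ref{thm:main}, applied to the isolated junction, gives convergence for the rates $y'$. Lemma \ref{lem:node} with $O_j=[0,T]$ bounds the effect of the replacement on the on-and-off counts by $M\|y^\Delta-y'\|_{L^1}$. Estimate \eqref{contr} bounds its effect on the continuum counts by $M\|y-y'\|_{L^1}$. Letting $\Delta\to0$ and then $y'\to y$ shows that $X$ obeys \eqref{merge}.

\medskip\noindent{\bf Part 3. Uniqueness.} We have shown that every limit point solves the continuum model. Uniqueness for that model follows in time steps of length $\tau_0$ from Lemmas \ref{lem:BV} and \ref{lem:unique}, provided the inputs are right-regular. In case (a) they are, by Lemma \ref{lem:link}(iii). In case (b), right-regularity passes from each time step to the next by Lemmas \ref{lem:unique} and \ref{lem:link}(v). So the whole family converges, and \eqref{LH} gives the convergence of $N^\Delta$.
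\end{proof}

\section{Limits of the continuum approximation}\label{sec:examples}

In the following examples there is no all-red time at junctions with several approaches. A boundary approach is called \emph{saturated} if its input is $c_it$ for $t\ge0$; such an input never restricts its flow. The Greenshields diagram is $f(\rho)=v\rho(1-\rho/\rho_{\rm jam})$. For it, $K^-$ is smooth with positive second derivative on $(L/v,\infty)$.

\subsection{The growth of the error and the congested branch}

Let a junction $A$ have two saturated approaches, with splits $1/2$ and saturation flows $C$. It feeds a link of capacity $C$ that ends at a junction $B$. The latter has one approach, with split $\eta\in(0,1)$ and saturation flow $C$, and a boundary exit with input $Ct$. Both cycles equal $\Delta$. This is the sustained spillback configuration of \citet{HGPFY}. Let $X_1$ and $X_2$ be the approach counts at $A$.

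\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For the Greenshields diagram there is $c>0$ with the following property. For every small $\Delta$, two choices of the offset at $A$ give counts $X_1^\Delta$ and $\tilde X_1^\Delta$ with
\[
\sup_{s\le t}|X_1^\Delta(s)-\tilde X_1^\Delta(s)|\ge c\Delta(1+t)\qquad\text{for all }t\ge\Delta.
\]
\item[(b)] If $f$ contains a segment of negative slope, there is a fixed signal plan for which $X^\Delta$ has no limit as $\Delta\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q=\eta C$. We have $U=\min\{Ct,\cB\}$ and $\cB(t)\le qt+L\rho_{\rm jam}+C\Delta$. So $U=\cB$ after a time $t_1$ independent of $\Delta$. By \eqref{gap2}, the buffer $\cA-V$ is then at least $(1-\eta)C\tau_0-C\Delta>0$. Hence $V$ has slope $C$ on every later green.

Since $K^-(\tau)\ge C\tau$, the minimizers for $\cB(t)$ exceed $t_1+\Delta$ once $t\ge t_2$, with $t_2$ independent of $\Delta$. The function $r\mapsto V(r)+K^-(t-r)$ is nonincreasing on reds and nondecreasing on greens. So its minimum is attained at one of the starts $r_n$ of the greens at $B$. After enlarging $t_2$, we obtain
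\[
\cB(t)=\text{const}+qt+\min_nk(t-r_n)\quad(t\ge t_2),\qquad k(\tau)=K^-(\tau)-q\tau.
\]
In (b), choose $q$ in the interior of the range of flows on the segment. In both cases the convex function $k$ has a unique minimizer $\tau_*$. The number
\[
\zeta=\min_\pm k(\tau_*\pm\Delta/2)-k(\tau_*)
\]
is at least $c\Delta^2$ in case (a). In case (b) it is at least $c\Delta$, because $k$ has a corner at $\tau_*$.

Start green 1 at the times $r_n+\tau_*$. After $t_2$, approach 1 receives $q\Delta/2+\zeta$ vehicles per cycle and approach 2 receives $q\Delta/2-\zeta$. Shifting the offset at $A$ by $\Delta/2$ exchanges $X_1$ and $X_2$.

In case (a), the continuum solution is symmetric, so Theorem \ref{thm:main} gives $|X_1-X_2|\le M\Delta$ up to time $t_2$. Thus $X_1-X_2\ge c\Delta t-M\Delta$. Also, $|X_1-X_2|$ reaches $C\Delta/4$ during the first cycle. These two bounds give (a).

In case (b), start green 1 at $A$ and the green at $B$ at time $0$. Along $\Delta=\tau_*/l$, with $l$ an integer, we get $X_1-X_2\ge ct-M$. Along $\Delta=\tau_*/(l+\frac12)$ we get $X_1-X_2\le-ct+M$.
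\end{proof}

\subsection{Three approaches and two exits}

Static node models can have several solutions \citep{Corthout}. The next example shows that a fixed-time signal can itself have two stable flow patterns, and that the offset selects between them.

\begin{theorem}\label{thm:32}
For every $m\ge3$ and $n\ge2$, there is an isolated junction with a fixed signal plan and piecewise constant input rates for which $X^\Delta$ has no limit as $\Delta\to0$.
\end{theorem}

\begin{proof}
Take three approaches with equal splits, and exits labelled 4 and 5. Let
\[
(\alpha_{14},\alpha_{15})=(\tfrac25,\tfrac35),\qquad(\alpha_{24},\alpha_{25})=(0,1),\qquad(\alpha_{34},\alpha_{35})=(\tfrac12,\tfrac12),
\]
and $(c_1,c_2,c_3)=(40,16,40)$. All inputs are zero until time $1$. Afterwards the approaches have rates $c_i$, and the exits have rates $y_4=9$ and $y_5=16$. Measure buffers and vehicles in units of $\Delta/3$.

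During green 2, $Z_5$ is constant and $Z_4$ gains $9$. At the end of green 1 or green 3, one of the two exit buffers is empty. The saturation flow $40$ does not limit the totals, which never exceed $36$. Let $z=Z_5-Z_4$ at the end of green 1. At the end of the next green 3, this difference is $z-2$. Formula \eqref{green} gives two regimes for the next full cycle.
\begin{itemize}
\item If $z\ge2$, exit 4 limits both approaches. Approach 3 is served $36$, approach 1 is served $45/2$, and $z$ becomes $z+\frac12$.
\item If $z\le0$, exit 5 limits both approaches. Approach 3 is served $32$, approach 1 is served $80/3$, and $z$ becomes $z-\frac13$.
\end{itemize}
Each regime therefore persists for ever.

If time $1$ is the start of green 2, then $z=0$ and the second regime applies. If it is the start of green 1, that green ends with $z=5/2$ and the first regime applies. Let green 1 start at time $0$. The limiting flows after time $1$ are
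\[
\Big(\frac{15}2,\frac{16}3,12\Big)\ \text{ along }\Delta=\frac1l,\qquad\Big(\frac{80}9,\frac{16}3,\frac{32}3\Big)\ \text{ along }\Delta=\frac1{l+1/3}.
\]
For larger $m$, divide green 2 among $m-2$ copies of approach 2. For larger $n$, replace exit 4 by $n-1$ copies that share its turning fractions and its input equally.
\end{proof}

\subsection{Loss of first-order accuracy with turning movements}

\begin{theorem}\label{thm:sqrt}
There are a network with one Greenshields link and two junctions, each with two approaches, and constants $c,T>0$ with the following property. For $\Delta=l^{-2}$ and every large integer $l$, some boundary data give
\[
|X^\Delta(T)-X^0(T)|\ge c\sqrt\Delta.
\]
The rates of these data are bounded, and have bounded variation, uniformly in $l$.
\end{theorem}

\begin{proof}
Let the link have capacity $C\ge4$, and let all splits be $1/2$. Its upstream junction is a merge of two saturated approaches with $c_1=1$ and $c_2=C$. At its downstream junction, the link sends half of its traffic to each of two boundary exits. A side road, which is a boundary approach, sends all of its traffic to the second exit. Both saturation flows there are $C$.

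The three boundary inputs at the downstream junction are zero until a time $t_1$ by which the link is full in the continuum model. With $s=t-t_1\ge0$, they are then $s/4$ for the side road, $s/2$ for the first exit, and $3s/4-\psi(s)/2$ for the second. We compare $\psi=0$ with
\[
\psi(s)=a\Delta\sin^2(\pi ls)\ \text{ on }[1,2],\qquad\psi=0\ \text{ elsewhere},
\]
where $a>0$ is small and fixed. Note that $|\psi''|\le2\pi^2a$.

\medskip\noindent{\bf Part 1. The on-and-off solutions coincide.} For $\psi=0$, the buffer of the second exit is the sum of the buffers of the first exit and the side road. Suppose the current phase has lasted a time $u$. One of those two buffers has been growing during it and is at least $u/4$. The other grew during the previous phase and is at least $\Delta/8-Cu$. So their sum is at least $\Delta/(32C)$ for $s\ge\Delta$. If $a<1/(16C)$, subtracting $\psi/2$ leaves this buffer positive, and the same counts solve \eqref{oao}.

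\medskip\noindent{\bf Part 2. The continuum solutions differ.} For $s\ge0$, the continuum solution has $V=s-\psi$, side road count $s/4$, and $U=\cB$. Indeed, the second exit holds the link approach, the merge can carry the flow $\dot\cB\le2$, and \eqref{gap2} gives $V\le\cA$. By \eqref{Phi}, approach 1 of the merge has flow $\frac12\min\{1,\dot\cB\}$.

Let $k(\tau)=K^-(\tau)-\tau$, with minimum $k_*$ at $\tau_*$. Then $k(\tau)\ge k_*+\kappa_0\min\{1,(\tau-\tau_*)^2\}$ for some $\kappa_0>0$. As a function of $s$,
\[
\cB(s)-s=\inf_r\{\max(-r,0)-\psi(r)+k(s-r)\}.
\]
Take $a\pi^2\le\kappa_0$. The right side equals $k_*$ when $s-\tau_*$ is a zero of $\psi$ in $[1,2]$. It is at most $k_*-a\Delta$ when $s-\tau_*$ is one of the $l$ maxima of $\psi$. So
\[
\int_0^{2+\tau_*}(\dot\cB-1)^+\,ds\ge la\Delta=a\sqrt\Delta.
\]
For $\psi=0$ this integral vanishes, while $\cB(0)$ and $\cB(2+\tau_*)$ are unchanged. At $T=t_1+2+\tau_*$, the two continuum counts of approach 1 therefore differ by at least $a\sqrt\Delta/2$. One of them is at least $a\sqrt\Delta/4$ away from the common on-and-off count.
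\end{proof}

\subsection{The uncongested branch at a merge of three roads}

\begin{theorem}\label{thm:free}
Suppose that $f$ is linear on $[0,\rho_c]$. Whatever its congested branch, there is a network with one link, ending at a merge of three approaches, for which $X^\Delta$ has no limit.
\end{theorem}

\begin{proof}
Choose units so that $C\ge9$, and let $v=f'(0)$. Then $\cA(t)=U(t-L/v)$. Feed the link from one saturated approach with saturation flow $1$, split $1/2$ and cycle $2\Delta$, whose green starts at time $0$.

The link is approach 1 of a merge with equal splits and cycle $\Delta$, whose green 1 ends at time $0$. Approaches 2 and 3 are saturated. Put $(c_1,c_2,c_3)=(9,\frac92,9)$, and give the exit the input $3t$.

By \eqref{green}, green 3 always empties the exit buffer. Green 1 then serves all $x\le\Delta$ vehicles that have arrived since its previous end, and green 2 serves $\min\{3\Delta/2,\,2\Delta-x\}$. No spillback reaches the upstream junction. Indeed, $V(r)\ge U(r-L/v)-\Delta$ and $K^-(\tau)\ge C(\tau+L/v)$ give $\cB-U\ge8L/v-\Delta>0$.

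After time $L/v$, the number $x$ alternates between $\Delta$ and $0$ if $L/(v\Delta)$ is an integer. It always equals $\Delta/2$ if $L/(v\Delta)$ is an odd multiple of $1/2$. The mean flow of approach 2 is $5/4$ in the first case and $3/2$ in the second.
\end{proof}

\section{Concluding remarks}

Transient spillback does not prevent a continuum limit, but it changes the junction rule. At a merge the correct rule is \eqref{Phi}, and on acyclic networks of merges its error has the optimal order $\Delta(1+t)$. At a junction with two approaches, the correct rule maximizes $\lambda_1^{\gamma_1}\lambda_2^{\gamma_2}$ subject to the demands, supplies and green capacities. For every other junction shape, a model built from splits and phase order alone can be wrong by a fixed amount of flow, however short the cycle.

Two matters are not settled here. We prove no rate for the networks of Theorem \ref{thm:conv}; Theorem \ref{thm:sqrt} shows only that a rate uniform over data of bounded variation cannot be better than $\sqrt\Delta$. We also do not treat plans that give one approach several greens per cycle.

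\end{document}
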